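\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Rescaled interpolation by radial-basis functions]{Rescaled interpolation of scattered data\\ by radial-basis functions and\\ a conjecture of De Marchi and Wendland}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary 41A05, Secondary 41A25, 65D12}
\keywords{Scattered data, rescaled interpolation, compactly supported radial-basis functions, Gaussian interpolation}

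\begin{document}

\begin{abstract}
Let $\Phi$ be a compactly supported kernel on $\R^d$ whose Fourier transform is comparable to $(1+\|u\|_2^2)^{-\sigma}$, where $\sigma>d/2$. Given a finite set $X\subset\R^d$ and $\delta>0$, let $I_\delta(f)$ be the linear combination of the functions $\Phi((\cdot-x_j)/\delta)$, $x_j\in X$, which agrees with $f$ on $X$. The rescaled interpolant of $f$ is
$$
S_\delta(f):=I_\delta(f)/I_\delta(1).
$$
De Marchi and Wendland considered quasi-uniform sites, with $\delta$ proportional to the fill distance $h$. They showed that $S_\delta(f)$ converges linearly provided that the denominator is bounded below by a positive constant, and they conjectured that it is. This paper settles the question. There is a number $\kappa$, depending on $\Phi$ alone, such that $1/2\le I_\delta(1)(x)\le 3/2$ whenever $\delta\ge\kappa\dist(x,X)$. So the conjecture holds for $\delta\ge\kappa h$, with no assumption on the separation of the sites or on the shape of the domain. On the other hand, it is not enough that the supports cover the domain: for every twice differentiable Wendland function in dimension $d\ge2$ there are quasi-uniform sets with $\delta>h$ for which the denominator changes sign. For quasi-uniform sites, the positive result is also proved for the Gaussian.
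\end{abstract}

\maketitle

\section{Introduction}\label{S:0}

Interpolation by translates of a positive definite function is one of the few methods which apply to arbitrarily placed data in any number of variables. Its user has to choose the width of the basis function. If the width is kept fixed while the sites fill a domain, then the interpolants converge, but the linear systems become dense and badly conditioned. If the width shrinks in proportion to the spacing of the sites, and if the basis function has compact support, then the systems are sparse and well conditioned. In this so-called stationary setting, however, convergence is generally lost, even for constant data. Both regimes are described in \cite{We}.

Deparis, Forti, and Quarteroni \cite{DFQ} proposed a simple remedy, designed for the transfer of data between nonconforming meshes: divide the interpolant of the data by the interpolant of the constant function $1$. The quotient still interpolates, it reproduces constants, and it requires only one more solve with the same matrix. This rescaled method was studied further in \cite{DIS}, and a recent account is \cite{DM}.

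The convergence of the method was taken up by De Marchi and Wendland \cite{DW}. For quasi-uniform sites and stationary scaling they proved that the Lagrange functions decay exponentially, and they deduced linear convergence under one further hypothesis, which they left as a conjecture: the interpolant of $1$ is bounded below by a positive constant, independent of the sites. Without such a bound it is not even clear that the method is well defined.

It is natural to expect the interpolant of $1$ to be close to $1$ once each support contains many sites. The classical error estimate does not show this, because it involves the native-space norm of the constant function, and in the stationary setting that norm grows like the square root of the number of sites. A local estimate is needed. The decay estimates of \cite{DW}, and the related ones in the recent papers \cite{GKW} and \cite{LR}, depend on the separation of the sites. Bounds obtained from the decay of inverses of band matrices \cite{DMS} are governed by the condition number, so they deteriorate just when the supports are enlarged. Sharper information is available for kernels associated with differential operators \cite{HNW}, but compactly supported kernels are not of this kind.

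In this paper we prove a local estimate whose constants do not depend on the sites at all. We use exponential weights, in the manner of Combes and Thomas \cite{CT}, but we measure their effect in the inner product defined by the kernel, where the condition number plays no part. It follows that the conjecture is true as soon as the ratio of the width to the fill distance exceeds a constant determined by the kernel. Quasi-uniformity is not needed, either for the lower bound or for linear convergence to smooth functions. We also show that the conjecture is false if one asks only that this ratio exceed $1$. We do not determine the smallest admissible ratio.

Section 2 fixes notation and records an inequality for separated sets. Section 3 introduces the interpolants and states the results, which are proved in Section 4.

\section{Preliminaries}\label{S:1}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$ for the Euclidean inner product and norm, and
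$$
\hat f(u):=\int_{\R^d}f(x)e^{-i\la x,u\ra}\,dx,\qquad f\in L_1(\R^d).
$$
By a {\em kernel} we mean a real, even, continuous and integrable function $\Phi$ on $\R^d$ whose Fourier transform is integrable and everywhere positive. One example is the Gaussian $g(x):=e^{-\|x\|_2^2}$, for which $\hat g(u)=\pi^{d/2}e^{-\|u\|_2^2/4}$.

Let $\cM$ be the space of real measures on $\R^d$ with finite support, and let $[y]$ denote the unit mass at $y$. If $\mu=\sum_jb_j[y_j]$, and if $F$ and $w$ are functions, we put
$$
\mu(F):=\sum_jb_jF(y_j),\qquad w\mu:=\sum_jb_jw(y_j)[y_j],\qquad \hat\mu(u):=\sum_jb_je^{-i\la y_j,u\ra}.
$$
A kernel defines an inner product on $\cM$: for $\mu$ as above and $\nu=\sum_\ell c_\ell[z_\ell]$,
\begin{equation}\label{E:ip}
(\mu,\nu)_\Phi:=\sum_{j,\ell}b_jc_\ell\,\Phi(y_j-z_\ell)=\frac1{(2\pi)^d}\int_{\R^d}\overline{\hat\mu(u)}\,\hat\nu(u)\,\hat\Phi(u)\,du.
\end{equation}
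The corresponding norm is denoted by $\|\cdot\|_\Phi$. If $F$ is continuous and compactly supported, then Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:cs}
|\mu(F)|^2\le\|\mu\|_\Phi^2\cdot\frac1{(2\pi)^d}\int_{\R^d}\frac{|\hat F(u)|^2}{\hat\Phi(u)}\,du
\end{equation}
whenever the integral is finite.

A set is {\em $q$-separated} if its distinct points are at distance at least $q$ from one another. The following inequalities of Ingham type are standard (compare \cite{NW}). We include the proof in order to have them in the exact form needed later.

\begin{prop}\label{P:sep}
There is a number $T\ge3$, depending only on $d$, with the following property. Let $0<q\le1$, let $\nu=\sum_jb_j[x_j]\in\cM$ be carried by a $q$-separated set, and put
$$
R:=T/q,\qquad J:=\int_{\R^d}e^{-\|u\|_2^2/R^2}|\hat\nu(u)|^2\,du.
$$
Then
\begin{equation}\label{E:ingham}
\int_{\|u\|_2\le TR}|\hat\nu(u)|^2\,du\ \ge\ \frac J2\ \ge\ \frac{\pi^{d/2}R^d}4\sum_jb_j^2.
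\end{equation}
In particular, for each kernel $\Phi$ there is a $c>0$, depending only on $\Phi$ and $q$, such that
\begin{equation}\label{E:lower}
\|\nu\|_\Phi^2\ge c\sum_jb_j^2.
\end{equation}
\end{prop}

\begin{proof}
Choose $T\ge3$ so large that
$$
\sum_{n=1}^\infty(2n+3)^de^{-T^2n^2/4}\le\frac12\qquad\text{and}\qquad 3\cdot2^de^{-3T^2/4}\le\frac12.
$$
For $r\ge R$ let
$$
J(r):=\int_{\R^d}e^{-\|u\|_2^2/r^2}|\hat\nu(u)|^2\,du=\pi^{d/2}r^d\sum_{j,\ell}b_jb_\ell\, e^{-r^2\|x_j-x_\ell\|_2^2/4}.
$$
For each $j$, at most $(2n+3)^d$ indices $\ell$ satisfy $nq\le\|x_j-x_\ell\|_2<(n+1)q$. Hence the off-diagonal entries in each row of the last matrix add up to at most $1/2$, and $J(r)$ lies between $1/2$ and $3/2$ times $\pi^{d/2}r^d\sum_jb_j^2$. This gives the second inequality in \eqref{E:ingham}, and also $J(2R)\le3\cdot2^dJ$. The part of the integral $J$ over $\|u\|_2>TR$ is therefore at most $e^{-3T^2/4}J(2R)\le J/2$, which proves the first inequality. Finally, \eqref{E:lower} follows from \eqref{E:ip}, because $\hat\Phi$ has a positive minimum on the ball of radius $TR$.
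\end{proof}

\section{Rescaled interpolants associated to scattered sites}\label{S:2}

Let $\Phi$ be a kernel, let $X=\{x_1,\dots,x_N\}\subset\R^d$ be a nonempty finite set, and let $\delta>0$. Put $\Phi_\delta:=\Phi(\cdot/\delta)$. The matrix $(\Phi_\delta(x_j-x_\ell))$ is positive definite. So for each function $f$ on $X$ there is exactly one linear combination $I_\delta(f)$ of the functions $\Phi_\delta(\cdot-x_j)$ which agrees with $f$ on $X$. We write it as
$$
I_\delta(f)(x)=\sum_jf(x_j)\chi_j(x),
$$
where the $\chi_j$ are the Lagrange functions. The error at $x$ is $\eps_x(f)$, where
$$
\eps_x:=[x]-\sum_j\chi_j(x)[x_j]\in\cM.
$$
Since $I_\delta$ reproduces each $\Phi_\delta(\cdot-x_j)$, we have
\begin{equation}\label{E:orth}
(\eps_x,\nu)_{\Phi_\delta}=0\qquad\text{for every $\nu\in\cM$ carried by $X$}.
\end{equation}
The {\em power function} and the {\em power kernel} are
$$
P_\delta(x):=\|\eps_x\|_{\Phi_\delta},\qquad \Gamma_\delta(x,y):=(\eps_x,\eps_y)_{\Phi_\delta}=\eps_x\big(\Phi_\delta(\cdot-y)\big),
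$$
where the last equality uses \eqref{E:orth}. Integrating in $y$, we obtain the identity
\begin{equation}\label{E:one}
1-I_\delta(1)(x)=\frac1{\delta^d\hat\Phi(0)}\int_{\R^d}\Gamma_\delta(x,y)\,dy.
\end{equation}
By \eqref{E:orth} again, $P_\delta(x)\le\|[x]-\nu\|_{\Phi_\delta}$ for every $\nu$ carried by $X$. The choices $\nu=0$ and $\nu=[x_j]$ give
\begin{equation}\label{E:trivial}
P_\delta(x)^2\le\Phi(0),\qquad P_\delta(x)^2\le2\Phi(0)-2\Phi\big((x-x_j)/\delta\big).
\end{equation}

If $X$ is contained in a compact set $\Omega$, its {\em fill distance} is $h:=\max_{x\in\Omega}\dist(x,X)$. A family of such sets is {\em quasi-uniform} if each of them is $(h/\rho)$-separated, with one constant $\rho\ge1$. We recall a classical estimate, which goes back to Wu and Schaback \cite{WS}.

\begin{prop}\label{P:power}
Let $\Phi$ be a kernel such that $(1+\|u\|_2^2)^\sigma\hat\Phi(u)$ is bounded, where $\sigma>d/2$. Let $\Omega$ be a compact set satisfying an interior cone condition. There are constants $h_0>0$ and $C$, independent of $X$ and $\delta$, such that
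$$
P_\delta(x)\le C(h/\delta)^{\sigma-d/2},\qquad x\in\Omega,
$$
whenever $X\subset\Omega$ and $h\le h_0$.
\end{prop}

\begin{proof}
Fix an integer $m\ge\sigma$. By \cite[Theorem 3.14]{We} there are $h_0,C_1,C_2>0$, depending only on $m$ and the cone condition, for which the following holds. If $h\le h_0$ and $x\in\Omega$, then some measure $\nu$ of total variation at most $C_1$, carried by the sites within distance $C_2h$ of $x$, satisfies $\nu(p)=p(x)$ for all polynomials $p$ of degree at most $m$. Put $\mu:=[x]-\nu$. Taylor's formula gives $|\hat\mu(u)|\le C\min\{1,(h\|u\|_2)^{m+1}\}$, and so
$$
P_\delta(x)^2\le\|\mu\|_{\Phi_\delta}^2\le C\int_{\R^d}\min\big\{1,(h\|u\|_2/\delta)^{2m+2}\big\}\|u\|_2^{-2\sigma}\,du=C'(h/\delta)^{2\sigma-d}.\qedhere
$$
\end{proof}

We call a kernel {\em admissible of order} $\sigma>d/2$ if it is supported in the closed unit ball and if there are constants $c_1,c_2>0$ such that
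\begin{equation}\label{E:adm}
c_1(1+\|u\|_2^2)^{-\sigma}\le\hat\Phi(u)\le c_2(1+\|u\|_2^2)^{-\sigma},\qquad u\in\R^d.
\end{equation}
The standard examples are Wendland's functions \cite[Chapters 9 and 10]{We}. For instance, $(1-\|x\|_2)_+^4(4\|x\|_2+1)$ is admissible of order $(d+3)/2$ when $d=2$ or $3$. Our main tool is the following estimate, which is proved in the next section.

\begin{prop}\label{P:decay}
For every admissible kernel $\Phi$ there is an $a>0$ such that
$$
|\Gamma_\delta(x,y)|\le3\,P_\delta(x)P_\delta(y)\,e^{-a\|x-y\|_2/\delta},\qquad x,y\in\R^d,
$$
for every finite set $X$ and every $\delta>0$.
\end{prop}

The {\em rescaled interpolant} of $f$ is
$$
S_\delta(f)(x):=\frac{I_\delta(f)(x)}{I_\delta(1)(x)},
$$
defined wherever the denominator does not vanish. The conjecture of \cite{DW} is that, for quasi-uniform sites in $\Omega$ and $\delta$ comparable to $h$, the denominator is bounded below on $\Omega$ by a positive constant independent of $X$. Some condition on $\delta/h$ is necessary, because the denominator vanishes somewhere in $\Omega$ if $\delta\le h$.

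For $f\in C^k(\R^d)$ let $|f|_k$ be the largest of the supremum norms of the partial derivatives of $f$ of orders $1,\dots,k$. We say that $f$ {\em has modulus} $\omega$ on a set if $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, and $|f(y)-f(z)|\le\omega(\|y-z\|_2)$ on that set. Here is the main result.

\begin{thm}\label{T:main}
Let $\Phi$ be admissible of order $\sigma$, and let $k\ge\sigma$ be an integer. There are a number $\kappa\ge1$, depending only on $\Phi$, and a constant $C$, depending only on $\Phi$ and $k$, such that the following statements hold for every nonempty finite set $X\subset\R^d$, every $\delta>0$ and every $x\in\R^d$.
\begin{enumerate}
\item[(a)] $|1-I_\delta(1)(x)|\le CP_\delta(x)$. If $\delta\ge\kappa\dist(x,X)$, then
$$
1/2\le I_\delta(1)(x)\le3/2.
$$
\item[(b)] If $\kappa\dist(x,X)\le\delta\le1$, and if $f\in C^k(\R^d)$ has $|f|_k<\infty$, then
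$$
|f(x)-S_\delta(f)(x)|\le C\,\delta\,P_\delta(x)\,|f|_k.
$$
\item[(c)] If $\delta\ge\kappa\dist(x,X)$, if $X$ is $q\delta$-separated for some $q\in(0,1]$, and if $f$ has modulus $\omega$ on $X\cup\{x\}$, then
$$
|f(x)-S_\delta(f)(x)|\le C_q\,\omega(\delta),
$$
where $C_q$ depends only on $\Phi$ and $q$.
\end{enumerate}
\end{thm}

Combining the theorem with \eqref{E:trivial} and Proposition \ref{P:power}, we obtain the conjectured bound and unconditional error estimates.

\begin{cor}\label{C:main}
Let $\Phi$, $k$ and $\kappa$ be as above. Let $\Omega$ be any compact set, let $X\subset\Omega$ have fill distance $h$, and suppose that $\delta\ge\kappa h$. Then $I_\delta(1)\ge1/2$ on $\Omega$. If also $\delta\le1$, then
$$
\sup_\Omega|f-S_\delta(f)|\le C\delta\,|f|_k.
$$
If, in addition, $\Omega$ satisfies an interior cone condition and $h\le h_0$, then the right-hand side may be replaced by $C\delta(h/\delta)^{\sigma-d/2}|f|_k$. The constants do not depend on $X$, $\delta$ or $f$.
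\end{cor}

The next theorem shows that the condition $\delta\ge\kappa h$ cannot be weakened to $\delta>h$. It applies to all Wendland functions of class $C^2$.

\begin{thm}\label{T:counter}
Let $d\ge2$ and $\Omega=[-1,1]^d$. Let $\Phi$ be an admissible kernel which is radial, of class $C^2$, and positive on the open unit ball. There exist a number $\gamma>1$, a quasi-uniform sequence of sets $X_n\subset\Omega$ with fill distances $h_n\to0$, and numbers $\delta_n\in[\gamma h_n,2h_n]$, such that for every $n$ the function $I_{\delta_n}(1)$ takes a negative value in $\Omega$.
\end{thm}

Finally, we treat the Gaussian, for which we do assume quasi-uniformity.

\begin{thm}\label{T:gauss}
Let $\Phi=g$, let $\Omega$ be a compact set satisfying an interior cone condition, and let $\rho\ge1$ and $\beta>0$. There are constants $h_0>0$, $C$ and $\kappa\ge1$ with the following property. If $X\subset\Omega$ is $(h/\rho)$-separated and $h\le\min\{h_0,\delta\}$, then
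$$
\sup_\Omega|1-I_\delta(1)|\le C(h/\delta)^\beta,
$$
and $I_\delta(1)\ge1/2$ on $\Omega$ when $\delta\ge\kappa h$. If moreover $\kappa h\le\delta\le\kappa'h$, and if $f$ has modulus $\omega$ on $\Omega$, then $\sup_\Omega|f-S_\delta(f)|\le C'\omega(\delta)$, where $C'$ depends only on $d$, $\rho$ and $\kappa'$.
\end{thm}

\begin{rems}
For Lipschitz functions, part (c) of Theorem \ref{T:main} is the linear convergence which was obtained conditionally in \cite{DW}. Every continuous function on a compact set has a modulus which tends to $0$ at $0$. Hence, for quasi-uniform sites and a fixed ratio $\delta/h\ge\kappa$, the rescaled interpolants of every continuous function converge uniformly. Part (b) has no separation hypothesis, so it allows arbitrarily tight clusters of sites.

No single value of $\kappa$ serves all kernels. Indeed, if $\Phi$ is as in Theorem \ref{T:counter} and $K\ge1$, then $\Phi(K\,\cdot)$ is admissible, and for this kernel the same examples have width $K\delta_n>Kh_n$.

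Compact support enters the proofs of Proposition \ref{P:decay} and Theorem \ref{T:main} only through inequality \eqref{E:symbol} below. That inequality also holds for the Mat\'ern kernels $\hat\Phi(u)=(1+\|u\|_2^2)^{-\sigma}$, $\sigma>d/2$, because $(2i\la u,\eta\ra-\|\eta\|_2^2)/(1+\|u\|_2^2)$ tends to $0$ with $\eta$, uniformly in $u$. So both results are valid for these kernels as well.
\end{rems}

\section{Proofs of the main results}\label{S:3}

Interpolation by $\Phi_\delta$ on $X$, evaluated at $x$, is the same as interpolation by $\Phi$ on $X/\delta$, evaluated at $x/\delta$. The values of the Lagrange functions, the power function and the power kernel are unchanged by this substitution. We therefore work with $\delta=1$ unless $\delta$ is displayed, and we write $I$, $P$, $\Gamma$ for $I_1$, $P_1$, $\Gamma_1$.

Let $\Phi$ be an admissible kernel or the Gaussian. For $\eta\in\R^d$ put $\Psi_\eta(x):=e^{\la\eta,x\ra}\Phi(x)$. For $\mu=\sum_jb_j[y_j]$ and $\nu=\sum_\ell c_\ell[z_\ell]$ define
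\begin{equation}\label{E:B}
B_\eta(\mu,\nu):=\sum_{j,\ell}b_jc_\ell\,\Psi_\eta(y_j-z_\ell)=\frac1{(2\pi)^d}\int_{\R^d}\overline{\hat\mu(u)}\,\hat\nu(u)\,\hat\Psi_\eta(u)\,du.
\end{equation}
We shall estimate the weighted error functionals
$$
\mu_{x,\eta}:=e^{\la\eta,\,\cdot\,-x\ra}\eps_x=[x]-\nu_{x,\eta},\qquad\text{where}\quad \nu_{x,\eta}:=\sum_j\chi_j(x)e^{\la\eta,x_j-x\ra}[x_j].
$$
Let $w:=e^{\la\eta,\,\cdot\,-x\ra}$. Since $w(y)w(z)e^{\la\eta,y-z\ra}=w(y)^2$, we have $B_\eta(w\eps_x,w\eps_x)=(w^2\eps_x,\eps_x)_\Phi$. Since $w(x)=1$, the measure $w^2\eps_x-\eps_x$ is carried by $X$. So \eqref{E:orth} yields the identity
\begin{equation}\label{E:key}
B_\eta(\mu_{x,\eta},\mu_{x,\eta})=P(x)^2,\qquad x,\eta\in\R^d.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:decay}]
Fix a smooth, compactly supported function $\zeta$ which equals $1$ on the unit ball, and let $m_\eta(x):=\zeta(x)(e^{\la\eta,x\ra}-1)$. Then $\Psi_\eta-\Phi=m_\eta\Phi$, so that
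$$
\hat\Psi_\eta-\hat\Phi=(2\pi)^{-d}\,\hat\Phi*\hat m_\eta.
$$
From \eqref{E:adm} and the inequality $1+\|u\|_2^2\le2(1+\|u-v\|_2^2)(1+\|v\|_2^2)$ we get
$$
|\hat\Psi_\eta(u)-\hat\Phi(u)|\le\frac{2^\sigma c_2}{(2\pi)^dc_1}\,\hat\Phi(u)\int_{\R^d}(1+\|v\|_2^2)^\sigma|\hat m_\eta(v)|\,dv.
$$
As $\eta\to0$, the function $m_\eta$ tends to $0$ in the Schwartz space, and so the last integral tends to $0$. Hence there is an $a>0$, depending only on $\Phi$, such that
\begin{equation}\label{E:symbol}
|\hat\Psi_\eta(u)-\hat\Phi(u)|\le\tfrac12\hat\Phi(u),\qquad u\in\R^d,\quad\|\eta\|_2\le a.
\end{equation}
For these $\eta$, equations \eqref{E:ip} and \eqref{E:B} show that
\begin{equation}\label{E:close}
|B_\eta(\mu,\nu)-(\mu,\nu)_\Phi|\le\tfrac12\|\mu\|_\Phi\|\nu\|_\Phi,\qquad\mu,\nu\in\cM.
\end{equation}
In particular $B_\eta(\mu,\mu)\ge\frac12\|\mu\|_\Phi^2$, and \eqref{E:key} gives
\begin{equation}\label{E:weighted}
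\|\mu_{x,\eta}\|_\Phi\le\sqrt2\,P(x),\qquad x\in\R^d,\quad\|\eta\|_2\le a.
\end{equation}

Now let $x,y\in\R^d$. For any points $p$ and $z$,
$$
e^{\la\eta,p-x\ra}\,e^{-\la\eta,z-y\ra}\,e^{-\la\eta,p-z\ra}=e^{\la\eta,y-x\ra},
$$
and therefore $B_{-\eta}(\mu_{x,\eta},\mu_{y,-\eta})=e^{\la\eta,y-x\ra}\Gamma(x,y)$. By \eqref{E:close} and \eqref{E:weighted}, the left-hand side has modulus at most $3P(x)P(y)$. It remains to take $\eta$ of length $a$ in the direction of $y-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
There is one step for each assertion.

\medskip
\noindent{\bf Step 1.} {\em The denominator.}
By \eqref{E:one}, Proposition \ref{P:decay} and the first bound in \eqref{E:trivial},
$$
|1-I(1)(x)|\le C_0P(x),\qquad\text{where}\quad C_0:=\frac{3\sqrt{\Phi(0)}}{\hat\Phi(0)}\int_{\R^d}e^{-a\|y\|_2}\,dy.
$$
Since $\Phi$ is continuous, we may choose $\kappa\ge1$ so that
$$
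2\Phi(0)-2\Phi(z)\le(2C_0)^{-2}\qquad\text{whenever }\|z\|_2\le1/\kappa.
$$
If $\dist(x,X)\le1/\kappa$, then the second bound in \eqref{E:trivial} gives $P(x)\le1/(2C_0)$. Thus $|1-I(1)(x)|\le1/2$, which proves (a).

Returning for a moment to general $\delta$, we note that
$$
f(x)I_\delta(1)(x)-I_\delta(f)(x)=\sum_j\chi_j(x)\big(f(x)-f(x_j)\big)=\eps_x\big(f-f(x)\big).
$$
Consequently, whenever $I_\delta(1)(x)\ge1/2$,
\begin{equation}\label{E:error}
|f(x)-S_\delta(f)(x)|\le2\big|\eps_x\big(f-f(x)\big)\big|\le2\sum_j|\chi_j(x)|\,|f(x)-f(x_j)|.
\end{equation}

\medskip
\noindent{\bf Step 2.} {\em Smooth functions and arbitrary sites.}
Let $\delta\le1$, and put $\xi:=x/\delta$ and $F(y):=f(\delta y)-f(x)$. In this step $\eps_\xi$, $\mu_{\xi,\eta}$ and $P$ refer to the kernel $\Phi$ and the sites $X/\delta$. By \eqref{E:error}, it suffices to show that
\begin{equation}\label{E:goal}
|\eps_\xi(F)|\le C\delta P(\xi)|f|_k.
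\end{equation}
Observe that $|F(y)|\le\sqrt d\,\delta|f|_k\|y-\xi\|_2$, and that the derivatives of $F$ of orders $1,\dots,k$ are bounded by $\delta|f|_k$.

Fix a smooth function $\psi$, supported in $[-1,1]^d$, such that $\sum_{n\in\Z^d}\psi(\cdot-n)=1$. Put $\eta_0:=0$ and $\eta_n:=an/\|n\|_2$ for $n\ne0$, and define
$$
G_n(y):=e^{-\la\eta_n,y-\xi\ra}\,\psi(y-\xi-n)\,F(y).
$$
Then
$$
\eps_\xi(F)=\sum_{n\in\Z^d}\mu_{\xi,\eta_n}(G_n),
$$
and only finitely many terms are nonzero. The function $G_n$ is supported in the cube $\xi+n+[-1,1]^d$. By the Leibniz rule, its derivatives of orders $0,\dots,k$ are bounded by
$$
L_n:=C(1+\|n\|_2)\,e^{-a\|n\|_2}\,\delta|f|_k.
$$
Since $k\ge\sigma$, condition \eqref{E:adm} and Plancherel's theorem give $\int|\hat G_n|^2/\hat\Phi\le CL_n^2$. Hence $|\mu_{\xi,\eta_n}(G_n)|\le CP(\xi)L_n$, by \eqref{E:cs} and \eqref{E:weighted}. Summation over $n$ yields \eqref{E:goal}, and (b) follows.

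\medskip
\noindent{\bf Step 3.} {\em Rough functions and separated sites.}
Let $\delta=1$, and suppose that $X$ is $q$-separated. By \eqref{E:weighted} and \eqref{E:trivial},
\begin{equation}\label{E:nu}
\|\nu_{x,\eta}\|_\Phi\le\|[x]\|_\Phi+\|\mu_{x,\eta}\|_\Phi\le3\sqrt{\Phi(0)},\qquad\|\eta\|_2\le a.
\end{equation}
By \eqref{E:lower}, every coefficient of $\nu_{x,\eta}$ is then bounded by a constant $D$ depending only on $\Phi$ and $q$. Taking $\eta$ of length $a$ in the direction of $x_j-x$, and restoring the scale, we recover the exponential decay of the Lagrange functions:
$$
|\chi_j(x)|\le D\,e^{-a\|x-x_j\|_2/\delta}\qquad\text{if $X$ is $q\delta$-separated}.
$$
We conclude as in \cite{DW}. A modulus satisfies $\omega(t)\le(1+t/\delta)\omega(\delta)$, so \eqref{E:error} gives
$$
|f(x)-S_\delta(f)(x)|\le2D\,\omega(\delta)\sum_j\Big(1+\frac{\|x-x_j\|_2}\delta\Big)e^{-a\|x-x_j\|_2/\delta}.
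$$
At most $(1+2n/q)^d$ sites lie within distance $n\delta$ of $x$. The sum is therefore bounded in terms of $a$, $q$ and $d$, and (c) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Write $\Phi(x)=\varphi(\|x\|_2)$. Since $\Phi$ is radial and of class $C^2$, we have $\varphi(r)=\varphi(0)-\alpha r^2+o(r^2)$ as $r\to0$. Here $\alpha>0$, because for small $x$
$$
\Phi(0)-\Phi(x)\ge\frac1{(2\pi)^d}\int_{\|u\|_2\le1}\big(1-\cos\la x,u\ra\big)\hat\Phi(u)\,du\ge c\|x\|_2^2.
$$
For $0<s<1/2$ consider the four points
$$
y_\pm:=\pm se_1,\qquad y_0:=\tfrac s2e_2,\qquad z:=e_2,
$$
where $e_1,e_2$ are the first two coordinate vectors. Put $A:=\varphi(0)+\varphi(2s)$ and $B:=\varphi(\sqrt5s/2)$. The interpolant of $1$ on $\{y_+,y_-,y_0\}$ has a common coefficient $b$ at $y_\pm$ and a coefficient $b_0$ at $y_0$, and
$$
Ab+Bb_0=1,\qquad2Bb+\varphi(0)b_0=1.
$$
Thus
$$
b_0=\frac{A-2B}{A\varphi(0)-2B^2}.
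$$
The denominator is positive, being half the Gram determinant of $[y_+]+[y_-]$ and $[y_0]$. The numerator is $-\frac32\alpha s^2+o(s^2)$. We fix $s$ so small that $b_0<0$.

Next we surround these three sites with others which do not interact with them. Let $U$ be the union of the open unit balls centred at $y_+$, $y_-$, $y_0$ and $z$, and let $E:=(\R^d\setminus U)\cup\{y_0\}$. We claim that $\dist(y,E)<1$ for every $y\in\R^d$. If $y$ lies in the convex hull of the four centres, then $\|y-y_0\|_2<1$. Otherwise there is a unit vector $e$ such that $\la e,y-p\ra>0$ for each centre $p$. Then $\|y+e-p\|_2>1$ for each $p$, so $y+te\notin U$ for some $t\in(0,1)$. This proves the claim. Since $U$ is bounded,
$$
\theta:=\max_{y\in\R^d}\dist(y,E)<1.
$$

Let $r:=(1-\theta)/2$. For $n\ge3$ let $Y_n$ consist of $y_+$, $y_-$, $y_0$ and a maximal $r$-separated subset of $[-n,n]^d\setminus U$. The set $Y_n$ is $\min\{r,s\}$-separated. As $\overline U\subset[-n,n]^d$, its fill distance in this cube is at most $\theta+r<1$. The fill distance is also at least $\dist(z,Y_n)=1-s/2>1/2$.

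The added sites are at distance at least $1$ from $y_\pm$ and $y_0$. So the interpolation matrix is block diagonal, and the interpolant of $1$ on $Y_n$ still has the coefficient $b_0$ at $y_0$. Moreover, $y_0$ is the only site at distance less than $1$ from $z$. Therefore
$$
I(1)(z)=b_0\,\varphi(1-s/2)<0.
$$
The sets $X_n:=Y_n/n$, with $\delta_n:=1/n$ and $\gamma:=1/(\theta+r)$, have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauss}]
For the Gaussian,
$$
\hat\Psi_\eta(u)=e^{\|\eta\|_2^2/4}\,e^{-i\la\eta,u\ra/2}\,\hat g(u),
$$
so \eqref{E:symbol} fails at high frequencies. We split the Fourier integral into a central part and a tail which the Gaussian weight makes negligible. Splittings of this kind are used in \cite{BSS} for Gaussian interpolation of bandlimited functions.

Let $\delta=1$, and suppose that $X$ is $q$-separated, with $0<q\le1$. Let $T$ and $R$ be as in Proposition \ref{P:sep}, and put
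$$
M:=2TR,\qquad a:=\frac2M=\frac q{T^2},\qquad \tau(\mu):=\Big(\frac1{(2\pi)^d}\int_{\|u\|_2>M}|\hat\mu|^2\,\hat g\Big)^{1/2}.
$$
If $\nu$ is carried by a $q$-separated set, then, since $R^2\ge8$,
$$
\int_{\|u\|_2>M}e^{-\|u\|_2^2/4}|\hat\nu(u)|^2\,du\le e^{-M^2/8}J=e^{-T^2R^2/2}J.
$$
By \eqref{E:ingham}, the same integral over all of $\R^d$ is at least $e^{-T^2R^2/4}J/2$. As $TR\ge9$, it follows that $\tau(\nu)\le\|\nu\|_g/10$.

Let $\|\eta\|_2\le a$ and $\mu:=\mu_{x,\eta}$. We apply the last inequality separately to $[x]$ and to $\nu_{x,\eta}$. Since $\|[x]\|_g=1$ and $\|\nu_{x,\eta}\|_g\le1+\|\mu\|_g$, we obtain
$$
\tau(\mu)\le(2+\|\mu\|_g)/10.
$$
Now take real parts in \eqref{E:key}. Since $\cos(\la\eta,u\ra/2)\ge1/2$ for $\|u\|_2\le M$, and since $P(x)\le1$,
$$
1\ge\frac1{(2\pi)^d}\int_{\R^d}\cos\big(\la\eta,u\ra/2\big)|\hat\mu(u)|^2\hat g(u)\,du\ge\frac12\|\mu\|_g^2-\frac32\tau(\mu)^2\ge0.47\|\mu\|_g^2-0.12.
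$$
Consequently
\begin{equation}\label{E:gw}
\|\mu_{x,\eta}\|_g\le2,\qquad x\in\R^d,\quad\|\eta\|_2\le a.
\end{equation}

Completing the square gives
$$
e^{-\la\eta,z-x\ra}g(z-y)=e^{-\la\eta,y-x\ra+\|\eta\|_2^2/4}\,g(z-y+\eta/2),
$$
and hence
$$
\Gamma(x,y)=e^{-\la\eta,y-x\ra+\|\eta\|_2^2/4}\,\big(\mu_{x,\eta},[y-\eta/2]\big)_g.
$$
By \eqref{E:gw}, and because $a\le1/9$, we get $|\Gamma(x,y)|\le3e^{-a\|x-y\|_2}$. We also have $|\Gamma(x,y)|\le P(x)$. Inserting the geometric mean of these two bounds into \eqref{E:one}, we find that
\begin{equation}\label{E:gone}
|1-I(1)(x)|\le C\,q^{-d}\,P(x)^{1/2},
\end{equation}
where $C$ depends only on $d$.

Under the hypotheses of the theorem, $X/\delta$ is $q$-separated with $q:=h/(\rho\delta)\le1$. Proposition \ref{P:power} applies to $g$ with every $\sigma>d/2$, and we choose $\sigma$ so that $\sigma-d/2=2(\beta+d)$. Then \eqref{E:gone} gives $|1-I_\delta(1)|\le C(h/\delta)^\beta$ on $\Omega$. This is at most $1/2$ if $\delta\ge\kappa h$, for a suitable $\kappa\ge1$.

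Finally, if $\kappa h\le\delta\le\kappa'h$, then $X/\delta$ is $q$-separated with the fixed value $q=1/(\rho\kappa')$. Inequality \eqref{E:gw} implies \eqref{E:nu} with $a=q/T^2$, and the argument of Step 3 above gives the last assertion.
\end{proof}

\end{document}
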